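\documentclass{amsart}
\usepackage{amssymb,amsmath,times,hyperref}

\newcommand{\btu}{\bigtriangleup}
\newcommand{\del}{\backslash}
\DeclareMathOperator{\cl}{cl}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{exunif}{Example \ref{ex:uniform} (continued)}

\title[The problem of Murty and Simon]{Sums of matroid rank functions
  and the problem of Murty and Simon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Murty and Simon asked which integer polymatroids are sums of rank
  functions of matroids. We answer this question for $2$-polymatroids.
  From the rank function alone we construct an edge-labeled graph, and
  we show that such a sum exists exactly when this graph meets
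  explicit incidence and parity conditions. These can be tested in
  time polynomial in the size of the rank table. We also prove that a
  $2$-polymatroid that is a nonnegative real combination of rank
  functions of matroids is a sum of such functions. For
  $3$-polymatroids this integrality fails, and the problem of Murty
  and Simon is NP-complete even when all ranks are listed. Lastly,
  every sum of rank functions of matroids is a minor of an excluded
  minor for the class of such sums.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper, polymatroids take integer values. That is, a
\emph{polymatroid} on a finite set $E$ is a map
$\rho:2^E\to\mathbb{Z}$ for which
\begin{enumerate}
\item $\rho(\emptyset)=0$,
\item $\rho(X)\leq\rho(Y)$ whenever $X\subseteq Y$, and
\item $\rho(X)+\rho(Y)\geq\rho(X\cup Y)+\rho(X\cap Y)$ for any subsets
  $X$ and $Y$.
\end{enumerate}
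If no element has rank greater than $k$, then $\rho$ is a
\emph{$k$-polymatroid}. Deletion, contraction, minors, direct sums,
and connectedness are defined by the same rank formulas as for
matroids. The \emph{rank table} of $\rho$ is the list of its $2^{|E|}$
values.

We adopt the terminology of Bonin and Chun \cite{BC}. A
\emph{$k$-decomposition} of $\rho$ is an expression
$\rho=r_{M_1}+\cdots+r_{M_k}$ in which each $M_i$ is a matroid on $E$.
The polymatroids that have one form the minor-closed class
$\mathcal{D}_k$, and those in the union $\mathcal{D}$ of these classes
are \emph{decomposable}. The number of ordered $k$-decompositions is
$\chi(\rho;k)$, and the least $k$ for which there is one is the
\emph{chromatic number} $\chi(\rho)$. We also consider
\emph{fractional decompositions}
\begin{equation}\label{eq:frac}
  \rho=\sum_{i\in I}w_i\,r_{M_i},
\end{equation}
where $I$ is finite and each $w_i$ is a positive real number. Functions
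of this form are known in auction theory as matroid rank sums; see
Dughmi, Roughgarden, and Yan \cite{DRY}.

In 1978, Murty and Simon \cite{MS} exhibited an indecomposable
$2$-polymatroid and asked for a description of the decomposable
polymatroids. Much is known about a $2$-polymatroid once a
decomposition is given. Lemos and Mota \cite{LM} showed how to obtain
its $2$-decompositions from one of them, Lemos \cite{Lemos} studied
when the decomposition is unique, and Bonin and Chun \cite{BC} deduced
that $\chi(\rho;x)$ is a rational multiple of the chromatic polynomial
of a graph. On the question of existence, Bonin and Chun constructed
many excluded minors for $\mathcal{D}$ and $\mathcal{D}_k$, which led
them to doubt that these classes can be characterized in that way. To
our knowledge, no characterization of any kind has been given, even
for $\mathcal{D}_2$.

Our first main result, Theorem \ref{thm:main}, solves the problem for
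$2$-polymatroids. We associate with $\rho$ an edge-labeled graph
$\Gamma_\rho$ that is read directly from the rank table. After a
routine normalization, $\rho$ is decomposable exactly when
$\Gamma_\rho$ is bipartite or satisfies three explicit conditions, and
$\chi(\rho)$ can be read from $\Gamma_\rho$. The same theorem shows
that a $2$-polymatroid with a fractional decomposition is
decomposable. Thus the decomposable $2$-polymatroids are precisely
those that lie in the convex cone spanned by the matroids. The theorem
is stated in Section \ref{sec:graph}, and its proof is completed in
Sections \ref{sec:stars} and \ref{sec:triangles}. Along the way we
characterize the connectivity functions of matroids.

Our second main result, Theorem \ref{thm:np}, shows that $2$ is the
limit. For $3$-polymatroids, a fractional decomposition need not yield
a decomposition, and the existence of either is NP-complete even when
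the input is the entire rank table. So, unless
$\mathrm{NP}=\mathrm{coNP}$, the general problem has no good
characterization.

In Section \ref{sec:exmin}, we confirm the doubts expressed in
\cite{BC}. Every decomposable polymatroid is a minor of an excluded
minor for $\mathcal{D}$, and the number of excluded minors grows
doubly exponentially, already among $2$-polymatroids.

For matroid terms, see Oxley \cite{Oxley}. We write $[k]$ for
$\{1,\ldots,k\}$ and $U_{r,E}$ for the uniform matroid of rank $r$ on
$E$. Graph colorings are proper.

\section{A construction of graphs from $2$-polymatroids}\label{sec:graph}

For $X\subseteq E$ and distinct elements $e,f\in E-X$, set
\[
  \rho(e|X)=\rho(X\cup e)-\rho(X)\quad\text{and}\quad
  \delta(X;e,f)=\rho(e|X)-\rho(e|X\cup f).
\]
The integer $\delta(X;e,f)$ is nonnegative and symmetric in $e$ and
$f$.

A $2$-polymatroid is \emph{strict} if every element has rank two.
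Nothing is lost by assuming this. Suppose that $\rho(e)<2$, and form
$\rho'$ by adding $1$ to the rank of each set that contains $e$. For
$k\geq2$, the element $e$ is a loop of some matroid in any
$k$-decomposition of $\rho$, and a coloop of some matroid in any
$k$-decomposition of $\rho'$. Turning the loop into a coloop, or the
reverse, shows that $\rho\in\mathcal{D}_k$ if and only if
$\rho'\in\mathcal{D}_k$. Also, a fractional decomposition of $\rho$
yields one of $\rho'$. We may likewise treat the connected components
of $\rho$ separately.

In a decomposition of a strict $2$-polymatroid, $e$ is a non-loop in
two matroids. If $\rho(e|X)=1$, then $X$ spans $e$ in just one of them.
We introduce a symbol for each of these two unknown matroids, and we
identify symbols that are forced to name the same matroid.

\begin{dfn}\label{dfn:graph}
  Let $\rho$ be a strict $2$-polymatroid. A \emph{split} is a pair
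  $(X,e)$ with $\rho(e|X)=1$. It has two \emph{sides}, $(X,e)^+$ and
  $(X,e)^-$. A \emph{link} is a triple $(X;e,f)$ with
  $\delta(X;e,f)=1$, and for a link we set
  \[
    \ell(X;e,f)=\begin{cases}
      (X,e)^+, & \text{if }\rho(e|X)=1,\\
      (X\cup f,e)^-, & \text{if }\rho(e|X)=2.
    \end{cases}
  \]
  Let $\sim$ be the equivalence relation on sides generated by
  \begin{itemize}
  \item[(E1)] $(X,e)^+\sim(X\cup f,e)^+$ and
    $(X,e)^-\sim(X\cup f,e)^-$, whenever both pairs are splits, and
  \item[(E2)] $\ell(X;e,f)\sim\ell(X;f,e)$, for each link $(X;e,f)$.
  \end{itemize}
  The vertices of $\Gamma_\rho$ are the equivalence classes. Each
  split $(X,e)$ gives an edge, with \emph{label} $e$, that joins the
  classes of its two sides. The \emph{vertex of a link} $(X;e,f)$ is
  the class of $\ell(X;e,f)$. Elements $e$ and $f$ are \emph{tied} if
  $\delta(X;e,f)=2$ for some $X$.
\end{dfn}

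The graph $\Gamma_\rho$ may have loops and parallel edges, and it has
at most $|E|2^{|E|-1}$ edges. It plays a role like that of the mixing
graph of \cite{LM}, but no decomposition is needed to define it. The
idea of propagating information across two-element minors is akin to
the use of edges and $2$-faces in the study of Minkowski summands
\cite{Shephard}.

\begin{example}\label{ex:boolean}
  Let $G$ be a simple triangle-free graph of minimum degree at least
  two, and let $\rho(X)$ count the vertices that the edge set $X$
  covers. Then $\Gamma_\rho$ is $G$, with each edge $e$ replaced by
  parallel edges labeled $e$.
\end{example}

\begin{example}\label{ex:uniform}
  Let $|E|=2r+1\geq3$ and $\rho=r_{U_{r,E}}+r_{U_{r+1,E}}$. The splits
  are the pairs $(X,e)$ with $|X|=r$, and $\Gamma_\rho$ is the
  bipartite graph of inclusions between $r$-sets and $(r+1)$-sets.
\end{example}

Given a fractional decomposition (\ref{eq:frac}) of a strict
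$2$-polymatroid, let $w(J)=\sum_{i\in J}w_i$ be the \emph{weight} of
$J\subseteq I$. We often use, without comment, that a proper subset of
$J$ has smaller weight than $J$. Set
\[
  c(X,e)=\{i\,:\,e\notin\cl_{M_i}(X)\},\qquad c(e)=c(\emptyset,e),
\]
\[
  H(X;e,f)=c(X,e)-c(X\cup f,e).
\]
These sets have weights $\rho(e|X)$, $2$, and $\delta(X;e,f)$. An index
$i$ is in $H(X;e,f)$ exactly when $\{e,f\}$ is a circuit of $M_i/X$,
so $H$ is symmetric in $e$ and $f$. If $e$ and $f$ are tied, then
$c(e)=c(f)$.

Assign the set $c(X,e)$ to the side $(X,e)^+$, and $c(e)-c(X,e)$ to
$(X,e)^-$. Sides related by (E1) get the same set, and $\ell(X;e,f)$
gets $H(X;e,f)$. Thus each vertex $v$ of $\Gamma_\rho$ gets a
well-defined set $h(v)$ of weight $1$, and
\begin{equation}\label{eq:ends}
  \text{if an edge with label $e$ joins $u$ and $v$, then $h(u)$ and
    $h(v)$ partition $c(e)$.}
\end{equation}

\begin{lemma}\label{lem:labels}
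  The ordered $k$-decompositions of a strict $2$-polymatroid $\rho$
  are in bijection with the pairs $(c,\gamma)$ in which $c$ assigns a
  $2$-subset of $[k]$ to each element, tied elements get the same set,
  and $\gamma:V(\Gamma_\rho)\to[k]$ maps the ends of each edge with
  label $e$ onto $c(e)$.
\end{lemma}

\begin{proof}
  A decomposition gives such a pair, with $h(v)=\{\gamma(v)\}$, and
  the pair determines all sets $c(X,e)$ and hence the matroids.

  Conversely, given $(c,\gamma)$, let $c(X,e)$ be $c(e)$,
  $\{\gamma((X,e)^+)\}$, or $\emptyset$, according as $\rho(e|X)$ is
  $2$, $1$, or $0$. By (E1), we have $c(X\cup f,e)\subseteq c(X,e)$.
  The difference of these sets is $\emptyset$,
  $\{\gamma(\ell(X;e,f))\}$, or $c(e)$, according as $\delta(X;e,f)$
  is $0$, $1$, or $2$. In each case it is symmetric in $e$ and $f$.
  Therefore the number of $j\in[t]$ with
  $i\in c(\{e_1,\ldots,e_{j-1}\},e_j)$ is unchanged when consecutive
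  terms of $e_1,\ldots,e_t$ are swapped. Call this number
  $r_i(\{e_1,\ldots,e_t\})$. The increment $r_i(e|X)$ is $1$ if
  $i\in c(X,e)$ and $0$ otherwise, so it is non-increasing in $X$.
  Thus $r_i$ is the rank function of a matroid, and
  $r_1+\cdots+r_k=\rho$.
\end{proof}

When $k=2$ there is only one choice for $c$, which gives the next
result.

\begin{cor}\label{cor:two}
  The ordered $2$-decompositions of a strict $2$-polymatroid $\rho$
  are in bijection with the $2$-colorings of $\Gamma_\rho$. In
  particular, $\rho\in\mathcal{D}_2$ if and only if $\Gamma_\rho$ is
  bipartite.
\end{cor}

We digress to give an application. Bowler and Jowett \cite{BJ} showed
that polynomially many evaluations do not suffice to recognize the
connectivity functions of matroids. To do so, they characterized those
that resemble the connectivity functions of spikes. The next corollary
treats the general case. (Elements with $\lambda(e)=0$ have no effect
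on $\lambda$ and may be removed.)

\begin{cor}
  Let $\lambda:2^E\to\mathbb{Z}$ be submodular, with
  $\lambda(\emptyset)=0$, with $\lambda(X)=\lambda(E-X)$ for all $X$,
  and with $\lambda(e)=1$ for all $e$. Set $\rho(X)=\lambda(X)+|X|$.
  In $\Gamma_\rho$, identify the classes of $(X,e)^+$ and
  $(E-(X\cup e),e)^+$ for each split $(X,e)$. The matroids with
  connectivity function $\lambda$ are in bijection with the
  $2$-colorings of the resulting graph.
\end{cor}

\begin{proof}
  Let $X'=E-(X\cup e)$. The function $\rho$ is a strict
  $2$-polymatroid with $\rho(e|X)+\rho(e|X')=2$, and $M$ has
  connectivity function $\lambda$ exactly when $\rho=r_M+r_{M^*}$. If
  $\rho=r_M+r_N$, then $N=M^*$ if and only if $r_N(e|X)=1-r_M(e|X')$
  for all $X$ and $e$. This is automatic unless $(X,e)$ is a split, in
  which case it says that $r_M(e|X)=r_M(e|X')$. Now apply Corollary
  \ref{cor:two}.
\end{proof}

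We now allow any number of matroids. The \emph{support} $S(v)$ of a
vertex $v$ of $\Gamma_\rho$ is the set of labels on the edges at $v$. A
\emph{star} is a support that is maximal under inclusion, and a vertex
is \emph{major} if its support is a star. Partition $E$ into
\emph{bundles}, where two elements are in the same bundle if they lie
in exactly the same stars. For a bundle $P$, let $\Gamma_\rho[P]$ be
the subgraph formed by the edges with labels in $P$. Let $G_\rho$ be
the graph whose vertices are the stars, with two stars adjacent when
they intersect. In Example \ref{ex:boolean}, we have $G_\rho=G$. The
conditions that we need are these:
\begin{itemize}
\item[(S1)] each element is in one or two stars, and tied elements are
  in the same stars,
\item[(S2)] the support of each vertex that is not major is contained
  in a bundle,
\item[(S3)] for each bundle $P$, the graph $\Gamma_\rho[P]$ is
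  bipartite, and a walk in it between two major vertices has even
  length if and only if they have the same support.
\end{itemize}

\begin{thm}\label{thm:main}
  For a connected strict $2$-polymatroid $\rho$, the following are
  equivalent:
  \begin{enumerate}
  \item $\rho$ is decomposable;
  \item $\rho$ has a fractional decomposition;
  \item either $\Gamma_\rho$ is bipartite or conditions
    \emph{(S1)--(S3)} hold.
  \end{enumerate}
  When these hold, $\chi(\rho)=2$ if $\Gamma_\rho$ is bipartite, and
  $\chi(\rho)=\chi(G_\rho)$ otherwise.
\end{thm}

The substance of the theorem is that (2) implies (3). That is proved
in Theorems \ref{thm:stars} and \ref{thm:triangles}, which treat two
complementary cases. We deduce the rest now.

\begin{proof}
  Clearly (1) implies (2). By Corollary \ref{cor:two}, we may assume
  that $\Gamma_\rho$ is not bipartite.

  Assume (S1)--(S3), and let $\kappa$ be a $k$-coloring of $G_\rho$
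  with $k\geq2$. For each bundle $P$, choose a $2$-subset $c(P)$ of
  $[k]$ that includes the colors of the stars that contain $P$, and
  set $c(e)=c(P)$ for $e\in P$. For each major vertex $v$, set
  $\gamma(v)=\kappa(S(v))$. If such a vertex is in $\Gamma_\rho[P]$,
  then $S(v)$ meets $P$ and so contains it. Thus the major vertices of
  $\Gamma_\rho[P]$ have colors in $c(P)$, and two of them have the
  same color exactly when they have the same support. By (S3),
  $\gamma$ extends to a coloring of $\Gamma_\rho[P]$ with the two
  colors in $c(P)$. By (S2), the extensions for different bundles do
  not conflict. Lemma \ref{lem:labels} gives $\rho\in\mathcal{D}_k$,
  so (3) implies (1). Since $\rho\notin\mathcal{D}_2$, we also get
  $3\leq\chi(\rho)\leq\chi(G_\rho)$.

  Now take a $k$-decomposition of $\rho$. All weights are $1$, so
  Theorem \ref{thm:stars} applies and shows that each star is a
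  component of one of the $k$ matroids. Distinct components of a
  matroid are disjoint, so this gives a $k$-coloring of $G_\rho$.
\end{proof}

\begin{cor}\label{cor:poly}
  Every $2$-polymatroid that has a fractional decomposition is
  decomposable. Given the rank table of a $2$-polymatroid, one can
  decide in polynomial time whether it is decomposable and, if so,
  find a decomposition with the fewest matroids.
\end{cor}

\begin{proof}
  Reduce to the connected strict case as above. Constructing
  $\Gamma_\rho$ and testing (S1)--(S3) takes time $2^{O(|E|)}$. When
  (S1) holds, $G_\rho$ has at most $2|E|$ vertices, so an optimal
  coloring can be found in time $2^{O(|E|)}$ by dynamic programming
  over its vertex subsets.
\end{proof}

\section{Fractional decompositions and stars}\label{sec:stars}

In this section and the next, $\rho$ is a connected strict
$2$-polymatroid with a fixed fractional decomposition (\ref{eq:frac}).
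Let $E_i$ be the set of non-loops of $M_i$. After replacing each
matroid by its components of positive rank, each extended by loops, we
may assume that $E_i$ is nonempty and $M_i|E_i$ is connected. Since
$\rho$ is connected,
\begin{equation}\label{eq:conn}
  \text{if $\emptyset\ne Z\subsetneq E$, then some $E_i$ meets both
    $Z$ and $E-Z$.}
\end{equation}
If $E_i=E$, then, by (\ref{eq:ends}), each edge of $\Gamma_\rho$ has
exactly one end $v$ with $i\in h(v)$. Hence
\begin{equation}\label{eq:proper}
  \text{if $\Gamma_\rho$ is not bipartite, then $E_i\ne E$ for all
    $i\in I$.}
\end{equation}

The \emph{class} of an element $e$ is $\bar e=\{f\,:\,c(f)=c(e)\}$.
Each $E_i$ is a union of classes, and tied elements are in the same
class. If $\bar e\ne\bar f$, then $w(c(e)\cap c(f))<2$, so
$\delta(X;e,f)\leq1$ for all $X$. A link $(X;e,f)$ with
$\bar e\ne\bar f$ is \emph{crossing}.

For disjoint sets $X$ and $F$, write $M[X,F]$ for $(M/X)|F$. To
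\emph{toggle} $z$ is to pass from $X$ to the symmetric difference
$X\btu z$. The next lemma is a variation on a standard use of Tutte's
theorem that if $M$ is connected and $y\in E(M)$, then $M\del y$ or
$M/y$ is connected \cite[Section 4.3]{Oxley}.

\begin{lemma}\label{lem:move}
  Let $M$ be a matroid on $E$, let $X$ and $F$ be disjoint subsets of
  $E$, and let $z\in E-F$ lie in a component $K$ of $M$ that meets
  $F$. There is a sequence of toggles of elements of $K-F$, none of
  which changes $M[\,\cdot\,,F]$, that leads from $X$ to a set $X'$
  with $M[X'\btu z,F]\ne M[X',F]$.
\end{lemma}

\begin{proof}
  Induct on $|E|$. We may assume that $K=E$. If $E=F\cup z$, then
  $M\del z\ne M/z$, so we can take $X'=X$. Otherwise, fix
  $y\in E-(F\cup z)$. Since $M[X,F]^*=M^*[E-(F\cup X),F]$, we may
  assume that $y\notin X$. Let $K'$ be the component of $M\del y$ that
  contains $z$. If $K'$ meets $F$, then apply induction to $M\del y$.

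  If not, then $M\del y$ is disconnected, so $M/y$ is connected.
  Removing the elements of $K'$ from $X$, one at a time, does not
  change the minor on $F$. Also, $y$ is a coloop of $M\del K'$, for
  otherwise $r(K')+r(E-K')=r(M\del y)=r(M)$, contrary to $M$ being
  connected. So adding $y$ to $X-K'$ does not change the minor either.
  Now apply induction to $M/y$.
\end{proof}

We next examine three-element minors. A \emph{triple} $(X;e,f,g)$
consists of a three-element set $F=\{e,f,g\}$ and a subset $X$ of
$E-F$. It determines five disjoint subsets of $I$, namely,
\[
  A_1=\{i\,:\,M_i[X,F]=U_{1,F}\},\qquad A_2=\{i\,:\,M_i[X,F]=U_{2,F}\},
\]
and, for $x\in F$, the set $B_x$ of indices $i$ for which $F-x$ is a
component of $M_i[X,F]$. We have
\begin{equation}\label{eq:triple}
  H(X;e,f)=A_1\cup B_g\qquad\text{and}\qquad H(X\cup g;e,f)=A_2\cup B_g,
\end{equation}
and likewise for the other two pairs in $F$. Thus each sum
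$w(A_j)+w(B_x)$ is an integer, so either all five sets have integer
weight or none does. If none does, then we call the triple a
\emph{fractional triangle}.

\begin{lemma}\label{lem:triple}
  Let $(X;e,f,g)$ be a triple, and let $W$ be the union of its five
  sets.
  \begin{enumerate}
  \item If it is a fractional triangle, then there is a number $b$
    with $0<b<1$ such that $w(A_1)=w(A_2)=1-b$ and, for distinct
    $x,y\in F$,
    \[
      w(B_x)=b,\quad c(x)=W-B_x,\quad\rho(x|X)=2,\quad\rho(x|X\cup y)=1.
    \]
    In particular, $e$, $f$, and $g$ are in three different classes.
  \item Assume that $\bar e\ne\bar f$ and $B_g\ne\emptyset$. Then
    $H(X;e,f)\ne H(X\cup g;e,f)$ if and only if the triple is a
    fractional triangle.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In a fractional triangle, all five sets are nonempty. Thus
  $A_1\cup B_g$ and $A_2\cup B_f$ are disjoint subsets of $c(X,e)$,
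  each of positive integer weight. So both have weight $1$, and their
  union is $c(X,e)=c(e)$. Part (1) follows by symmetry. For part (2),
  if the weights are integers, then $w(B_g)\geq1$. Both sets in
  (\ref{eq:triple}) have weight at most $1$, so $A_1=A_2=\emptyset$.
  The converse is clear.
\end{proof}

Fractional triangles arise by mixing the two decompositions of the
polymatroid of a $3$-cycle, which is also the exceptional case in the
uniqueness results of Lemos \cite{Lemos}.

\begin{exunif}
  Give each of the $2r+1$ matroids $U_{r,E-x}\oplus U_{0,\{x\}}$ the
  weight $1/r$. This is a fractional decomposition of $\rho$. For
  $r\geq2$, every triple with $|X|=r-1$ is a fractional triangle with
  $b=1/r$. No decomposition of $\rho$ can be formed from these
  matroids, so Theorem \ref{thm:main} cannot be proved by rounding the
  weights.
\end{exunif}

Away from fractional triangles, the sets $E_i$ can be seen in
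$\Gamma_\rho$.

\begin{lemma}\label{lem:link}
  Let $(X;e,f)$ be a crossing link with vertex $v$, and let
  $H=H(X;e,f)$. Call a set \emph{reachable} if it can be obtained from
  $X$ by toggles, none of which changes $H(\,\cdot\,;e,f)$. Then
  either
  \begin{enumerate}
  \item $(Y-g;e,f,g)$ is a fractional triangle for some reachable set
    $Y$ and some element $g$, or
  \item $E_i=S(v)$ for all $i\in H$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Assume that (1) fails, and fix $i\in H=h(v)$. By (\ref{eq:ends}), we
  have $\{e,f\}\subseteq S(v)\subseteq E_i$. Let $z\in E_i-\{e,f\}$,
  and apply Lemma \ref{lem:move} to $M_i$ with $F=\{e,f\}$.

  We claim that each set in the resulting sequence is reachable and
  gives a link with vertex $v$. Consider a step between $Y$ and
  $Y\cup g$, where $g\in E_i$ and the claim holds for one of these two
  sets. The triple $(Y;e,f,g)$ has integer weights and $i\in B_g$. By
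  Lemma \ref{lem:triple}(2), the step preserves $H$, and
  $A_1=A_2=\emptyset$. The sets $B_e$ and $B_f$ are disjoint subsets
  of $c(g)-i$, which has weight less than $2$, so one of them, say
  $B_f$, is empty. Thus $\delta(Y;e,g)=\delta(Y\cup f;e,g)=0$. Now
  (E1) gives $\ell(Y;e,f)\sim\ell(Y\cup g;e,f)$, and the claim
  follows.

  Let $X'$ be the last set in the sequence, let $Y=X'-z$, and consider
  the triple $(Y;e,f,z)$. Its weights are integers. Toggling $z$
  changes the minor of $M_i$, so $i\in A_j$, where $j=1$ if $X'=Y$ and
  $j=2$ if $X'=Y\cup z$. Hence $A_j=H$ and $B_z=\emptyset$. Since
  $A_1\cup A_2\subseteq c(e)\cap c(f)$, the set $A_{3-j}$ is empty. As
  before, we may assume that $B_f=\emptyset$. Consider
  \[
    \rho(e|Y),\quad\rho(e|Y\cup f),\quad\rho(e|Y\cup z),\quad
    \rho(e|Y\cup\{f,z\}).
  \]
  If $j=1$, then the last three numbers are one less than the first,
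  so (E1) gives $\ell(Y;e,z)\sim\ell(Y;e,f)$. If $j=2$, then the first
  three are one more than the last, so (E1) gives
  $\ell(Y\cup f;e,z)\sim\ell(Y\cup z;e,f)$. In both cases, $v$ is the
  vertex of a link that involves $z$, so $z\in S(v)$.
\end{proof}

\begin{thm}\label{thm:stars}
  If $\Gamma_\rho$ is not bipartite and there is no fractional
  triangle, then conditions \emph{(S1)--(S3)} hold, and each star is
  one of the sets $E_i$.
\end{thm}

\begin{proof}
  Call a set $S$ \emph{wide} if it is one of the sets $E_i$ and it
  contains at least two classes. Let $I_S=\{i\,:\,E_i=S\}$.

  Suppose that $S=E_i$ is wide. Take $e,f\in S$ in different classes
  and a circuit $C$ of $M_i$ that contains both. Then
  $(C-\{e,f\};e,f)$ is a crossing link, and its vertex $v$ has
  $i\in h(v)$. By Lemma \ref{lem:link}, we have $S=S(v)$ and
  $h(v)\subseteq I_S$, so $w(I_S)\geq1$. It follows that each element
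  $e$ is in at most two wide sets. If it is in two, $S$ and $S'$, then
  $c(e)=I_S\cup I_{S'}$ and $w(I_S)=w(I_{S'})=1$. Thus two wide sets
  share at most one class, and so neither contains the other.

  By (\ref{eq:proper}), each class and each wide set is a proper
  subset of $E$. Applying (\ref{eq:conn}) to a class shows that each
  element is in a wide set. Applying it to a wide set $S$ shows that
  $S$ meets another wide set, so $w(I_S)=1$.

  Only (E2) relates sides that belong to different elements. So if
  $S(v)$ meets two classes, then $v$ is the vertex of a crossing link.
  In that case, $S(v)$ is wide and $h(v)=I_{S(v)}$ by Lemma
  \ref{lem:link}. Every other support lies in a class, and so is a
  proper subset of a wide set. Therefore the stars are the wide sets,
  and the major vertices are those whose supports meet two classes.
  Each class lies in a bundle, so (S1) and (S2) hold.

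  Finally, let $P$ be a bundle, let $S$ be any star that contains $P$,
  and fix $i\in I_S$. By (\ref{eq:ends}), each edge of
  $\Gamma_\rho[P]$ has exactly one end $v$ with $i\in h(v)$. A major
  vertex has this property exactly when its support is $S$. This gives
  (S3).
\end{proof}

\section{Fractional triangles}\label{sec:triangles}

We keep the setting of Section \ref{sec:stars}. The next result
completes the proof of Theorem \ref{thm:main}.

\begin{thm}\label{thm:triangles}
  If there is a fractional triangle, then $\Gamma_\rho$ is bipartite.
\end{thm}

By (\ref{eq:proper}), we may assume for the rest of the section that
$E_i\ne E$ for all $i$. We will show that every link $(X;e,f)$ has
$\rho(e|X)=\rho(f|X)$. Then $\sim$ relates only sides of the same sign,
so the signs give a $2$-coloring of $\Gamma_\rho$. We first show that
a fractional triangle controls the whole decomposition.

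\begin{lemma}\label{lem:extend}
  Let $(X;e,f,g)$ be a fractional triangle, let $F=\{e,f,g\}$, and let
  $z\in E-F$. Let $T$ be the set of indices $i$ with
  $M_i[X\btu z,F]\ne M_i[X,F]$. If $T\ne\emptyset$, then
  \begin{enumerate}
  \item $T=c(z)\subseteq W$,
  \item $W-c(z)$ is either one of $B_e,B_f,B_g$ or disjoint from all
    three, and
  \item for some $x\in F$, the elements of $(F-x)\cup z$ form a
    fractional triangle whose first entry is $X$ if $z\notin X$, and
    is $(X-z)\cup x$ if $z\in X$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $N_i=M_i[X-z,F\cup z]$. Then $T$ is the set of $i$ for which $z$
  is neither a loop nor a coloop of $N_i$. Thus
  $T\subseteq W\cap c(z)$, and $w(T)$ is the positive integer
  $\rho(z|X-z)-\rho(z|(X-z)\cup F)$.

  First assume that $z\notin X$. For $x\in F$, let $T_x$ be the set of
  $i\in T$ for which $\{x,z\}$ is not a circuit of $N_i$. Since
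  $T_x=T-H(X;x,z)$ and $H(X;x,z)\subseteq T$, its weight is an
  integer. If $i\in T$ is in $A_1$, or in $B_y$ with $y\ne x$, then
  $N_i$ has rank one and $x$ is not a loop, so $i\notin T_x$. Thus
  $T_x\subseteq A_2\cup B_x$. This set has weight $1$, so
  \[
    T_x=\emptyset\quad\text{or}\quad T_x=A_2\cup B_x.
  \]
  Also, $T\cap B_x\subseteq T_x$, and each index in $T\cap A_2$ is in
  at least two of $T_e,T_f,T_g$.

  Since $w(T)\geq1>w(A_1)$, some $T_x$ is nonempty. Hence
  $A_2\subseteq T$, so at least two of the three sets, say $T_e$ and
  $T_f$, are nonempty. Now $T\supseteq A_2\cup B_e\cup B_f$, so
  $w(T)>1$, which gives $T=c(z)$. The set $W-T$ has weight $b$ and
  lies in $A_1\cup B_g$. If $T_g=\emptyset$, then it is $B_g$, and
  otherwise it lies in $A_1$. Finally, $N_i\del g$ is a three-element
  circuit exactly when $i\in A_2$. As $w(A_2)$ is not an integer,
  $(X;e,f,z)$ is a fractional triangle.

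  If $z\in X$, then replace $N_i$ by the dual of its restriction to
  $E_i\cap(F\cup z)$, keeping the other elements as loops. This
  exchanges the roles of $A_1$ and $A_2$, and it preserves $T$ and
  each $B_x$. The indices for which $\{x,z\}$ is now a circuit form
  the set $H((X-z)\cup(F-x);x,z)$, which has integer weight. So the
  same argument applies, with deletion of $g$ replaced by contraction.
\end{proof}

For $z\in E$, let $L_z=I-c(z)$ be the set of indices $i$ for which $z$
is a loop of $M_i$.

\begin{lemma}\label{lem:global}
  Let $(X;e,f,g)$ be a fractional triangle, and let $F=\{e,f,g\}$.
  \begin{enumerate}
  \item For each $z\in E-F$, there is a sequence of toggles, none of
    which changes any $M_i[\,\cdot\,,F]$, that leads from $X$ to a set
    at which toggling $z$ changes one of these minors.
  \item We have $W=I$, so $B_x=L_x$ for $x\in F$. Every element is in
    a fractional triangle.
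  \item The sets $L_z$, one for each class, partition $I$, and each
    has weight $b$. If $i\in L_z$, then $E_i=E-\bar z$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $Z$ be the union of the sets $E_i$ with $i\in W$. Suppose that
  $z\in E_i-F$ with $i\in W$, and apply Lemma \ref{lem:move} to $M_i$.
  Each step toggles an element $y$ with $i\in c(y)$ and does not
  change the minor of $M_i$. By Lemma \ref{lem:extend}(1), it changes
  none of the minors. This proves (1) for $z\in Z-F$, and Lemma
  \ref{lem:extend} now applies to each such $z$. In particular,
  $c(z)\subseteq W$ for all $z\in Z$, so $E_j\cap Z=\emptyset$ when
  $j\notin W$. By (\ref{eq:conn}), we get $Z=E$, and so $W=I$. This
  proves (1) and (2).

  Each $L_z$ has weight $w(I)-2=b$. By Lemma \ref{lem:extend}(2), it
  is equal to or disjoint from $L_e$. Since any element can play the
  role of $e$, the sets $L_z$ for different classes are disjoint. They
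  cover $I$ because no $E_i$ is $E$.
\end{proof}

\begin{lemma}\label{lem:chain}
  Let $(X;e,f,g)$ be a fractional triangle. Each set $Y$ with
  $Y\btu X\subseteq\bar g$ is of one of two kinds:
  \begin{itemize}
  \item \emph{low}: $\rho(e|Y)=\rho(f|Y)=2$ and $H(Y;e,f)=A_1\cup B_g$,
  \item \emph{high}: $\rho(e|Y)=\rho(f|Y)=1$ and $H(Y;e,f)=A_2\cup B_g$.
  \end{itemize}
\end{lemma}

\begin{proof}
  For $i\in B_g$, all elements of $\bar g$ are loops of $M_i$. Thus
  $B_g\subseteq H(Y;e,f)$ for all such $Y$. Consider a maximal chain
  of sets from $X-\bar g$ to $X\cup\bar g$. By Lemma
  \ref{lem:triple}(2), the set $H(\,\cdot\,;e,f)$ changes exactly at
  the steps that form a fractional triangle with $e$ and $f$. At such
  a step, $\rho(e|\,\cdot\,)$ and $\rho(f|\,\cdot\,)$ both drop from
  $2$ to $1$, so there is at most one. A chain through $X$ and
  $X\cup g$ shows that the first value of $H$ is $A_1\cup B_g$ and the
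  last is $A_2\cup B_g$. So every chain has exactly one such step. The
  sets before it are low. Those after it are high, since $H$ is never
  empty.
\end{proof}

\begin{lemma}\label{lem:cross}
  If $(X;e,f)$ is a crossing link, then $\rho(e|X)=\rho(f|X)$.
\end{lemma}

\begin{proof}
  The set $H=H(X;e,f)$ has weight $1>b$, so, by Lemma
  \ref{lem:global}(3), the sets $E_i$ with $i\in H$ are not all equal.
  By Lemma \ref{lem:link}, there is a reachable set $Y$ and a
  fractional triangle $(Y-g;e,f,g)$. By (\ref{eq:triple}), we have
  $L_g\subseteq H$. Fix $i\in L_g$.

  Retrace the toggles from $Y$ back to $X$, but apply them to $Y-g$
  and omit those of elements in $\bar g$. The elements of $\bar g$ are
  loops of $M_i$, so throughout this process, the minor of $M_i$ on
  $\{e,f,g\}$ consists of the parallel pair $\{e,f\}$ and a loop. Each
  toggled element $z$ has $i\in c(z)$, since $\bar z\ne\bar g$. By
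  Lemma \ref{lem:extend}(1), no toggle changes any of the minors on
  $\{e,f,g\}$. We thus arrive at a fractional triangle $(X';e,f,g)$
  with $X'\btu X\subseteq\bar g$. Now apply Lemma \ref{lem:chain}.
\end{proof}

To handle links within a class, we use the theorem of Lehman
\cite{Lehman} that a connected matroid is determined by its circuits
through any one element.

\begin{lemma}\label{lem:port}
  For each class $P$, there is a matroid $Q$ on $P$ such that,
  whenever $P\subseteq E_i$, we have $Q=M_i[Z_i,P]$ for some
  $Z_i\subseteq E-P$.
\end{lemma}

\begin{proof}
  Take a fractional triangle $(X;e,f,g)$ with $g\in P$, and let
  $Z=X-P$. Let $\mathcal{U}$ be the family of sets $Y\subseteq P$ for
  which $Z\cup Y$ is high, that is, $\rho(e|Z\cup Y)=1$. This family
  is closed under taking supersets in $P$, and
  $\emptyset\notin\mathcal{U}$. By Lemma \ref{lem:chain}, the sets
  $c(Z\cup Y,e)$ and $c(Z\cup Y\cup e,f)$ are $c(e)$ and $A_2\cup B_e$
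  if $Y\notin\mathcal{U}$, and they are $A_2\cup B_g$ and $\emptyset$
  if $Y\in\mathcal{U}$. Therefore
  \begin{equation}\label{eq:port}
    Y\in\mathcal{U}\iff\begin{cases}
      e\in\cl_{M_i}(Z\cup Y), & \text{for } i\in A_1\cup B_f,\\
      f\in\cl_{M_i}(Z\cup e\cup Y), & \text{for } i\in A_2\cup B_e.
    \end{cases}
  \end{equation}
  The two cases cover $c(g)$. Let $Q_i$ be $M_i[Z,P\cup e]$ in the
  first case and $M_i[Z\cup e,P\cup f]$ in the second, and rename its
  element outside $P$ as $p$. The circuits of $Q_i$ through $p$ are
  the sets $Y\cup p$ with $Y$ minimal in $\mathcal{U}$. We will show
  that each $z\in P$ is in a minimal member of $\mathcal{U}$. Then
  each $Q_i$ is connected, so all are equal by Lehman's theorem, and
  we can take $Q=Q_i\del p$.

  It suffices to find $Y\notin\mathcal{U}$ with
  $Y\cup z\in\mathcal{U}$. For $z=g$, take $Y=X\cap P$. For $z\ne g$,
  use the toggles in Lemma \ref{lem:global}(1). They keep the triple a
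  fractional triangle with the same five sets, and we claim that they
  preserve $\mathcal{U}$. Toggling an element of $P$ does not change
  $Z$. If $y\notin P$, then choose $i\in L_y$. We have $i\in c(g)$,
  and $y$ is a loop of $M_i$, so (\ref{eq:port}) shows that toggling
  $y$ does not change $\mathcal{U}$.

  Thus we may assume that toggling $z$ in $X$ changes one of the
  minors on $\{e,f,g\}$. By Lemma \ref{lem:extend}(3), $z$ can replace
  an element of the triangle, and that element is $g$ since
  $\bar z=\bar g$. So there is a fractional triangle $(X';e,f,z)$ with
  $X'-P=Z$. Since $\rho(e|X')=2$ and $\rho(e|X'\cup z)=1$, we can take
  $Y=X'\cap P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triangles}]
  Suppose that $(X;e,f)$ is a link with $\rho(e|X)\ne\rho(f|X)$. By
  Lemma \ref{lem:cross}, $e$ and $f$ are in the same class $P$. We
  claim that toggling an element $g\notin P$ changes none of the
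  minors $M_i[X,\{e,f\}]$.

  Let $Y=X-g$. The triple $(Y;e,f,g)$ has integer weights, since
  $\bar e=\bar f$. The minors that change are those with $i$ in
  $A_1\cup A_2\cup B_e\cup B_f$. This set lies in $c(e)\cap c(g)$, so
  its weight is less than $2$. If the claim fails, then exactly one of
  the four sets is nonempty, and its weight is $1$. We apply
  (\ref{eq:triple}) and Lemma \ref{lem:cross} in each case.

  If $A_1\ne\emptyset$, then $(Y;e,g)$ and $(Y;f,g)$ are crossing
  links, so $\rho(e|Y)=\rho(g|Y)=\rho(f|Y)$. Adding $g$ to $Y$ lowers
  both $\rho(e|Y)$ and $\rho(f|Y)$ by one. Thus $\rho(e|X)=\rho(f|X)$,
  a contradiction.

  If $A_2\ne\emptyset$, then $(Y\cup f;e,g)$ and $(Y\cup e;f,g)$ are
  crossing links, while $\delta(Y;e,g)=\delta(Y;f,g)=0$. Hence
  \[
    \rho(e|Y\cup f)=\rho(g|Y\cup f)=\rho(g|Y\cup e)=\rho(f|Y\cup e),
  \]
  so $\rho(e|Y)=\rho(f|Y)$. Adding $g$ to $Y$ changes neither number,
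  and we have the same contradiction.

  If $B_f\ne\emptyset$, then $(Y;e,g)$ and $(Y\cup f;e,g)$ are
  crossing links, while $\delta(Y;f,g)=0$. Hence
  \[
    \rho(e|Y)=\rho(g|Y)=\rho(g|Y\cup f)=\rho(e|Y\cup f),
  \]
  so $B_g=\emptyset$. By (\ref{eq:triple}), $(X;e,f)$ is then not a
  link. The case $B_e\ne\emptyset$ is symmetric, so the claim holds.

  Say $\rho(e|X)=1$. Repeated use of the claim gives $c(X',e)=c(X,e)$
  whenever $X'\cap P=X\cap P$. Choose $i\in c(X,e)$ and
  $j\in c(e)-c(X,e)$. In the notation of Lemma \ref{lem:port}, the set
  $X\cap P$ spans $e$ in $M_j[Z_j,P]$ but not in $M_i[Z_i,P]$. This is
  impossible, since both minors are $Q$.
\end{proof}

\section{$k$-polymatroids and graph coloring}\label{sec:np}

Bonin and Chun \cite[Section 2]{BC} encode the colorings of a graph as
decompositions of a polymatroid that has one element per edge. The
rank table of that polymatroid is exponentially larger than the graph,
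so this gives no hardness result for rank tables. Here we encode the
colorings using only logarithmically many elements. The method adapts
the familiar construction of sparse paving matroids from stable sets
(see Knuth \cite{Knuth}). Bowler and Jowett \cite{BJ} use spikes in a
related way.

Two $r$-sets are \emph{adjacent} if they share $r-1$ elements, and a
family of $r$-sets is \emph{stable} if no two members are adjacent.
Let $1_{\mathcal{S}}$ be the indicator function of a family
$\mathcal{S}$. Fix $k\geq2$, and let $N_1,\ldots,N_k$ be matroids of
rank $r$ on $E$, where $2\leq r<|E|$. Let $\mathcal{X}$ be a family of
$r$-sets, and let $m:\mathcal{X}\to[k-1]$ be extended by zero to
$2^E$. We assume that
\begin{itemize}
\item[(W1)] each member of $\mathcal{X}$, and each set adjacent to a
  member, is a basis of every $N_i$,
\item[(W2)] $m(X)+m(Y)\leq k$ whenever $X$ and $Y$ are adjacent, and
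\item[(W3)] for any distinct $e,f\in E$, there is a set
  $Z\subseteq E-\{e,f\}$ for which $Z\cup e$ and $Z\cup f$ are bases
  of every $N_i$ and are not in $\mathcal{X}$.
\end{itemize}
Set
\begin{equation}\label{eq:dent}
  \rho=r_{N_1}+\cdots+r_{N_k}-m.
\end{equation}

\begin{lemma}\label{lem:dent}
  The function $\rho$ is a $k$-polymatroid, and the following hold.
  \begin{enumerate}
  \item If $\mathcal{S}\subseteq\mathcal{X}$ is stable, then
    $r_{N_i}-1_{\mathcal{S}}$ is the rank function of a matroid.
  \item Let $\sum_jw_jr_{M_j}$ be a fractional decomposition of $\rho$
    into matroids of positive rank, and let $\mathcal{S}_j$ consist of
    the members of $\mathcal{X}$ that are not bases of $M_j$. Then
    each $M_j$ has rank $r$, each $\mathcal{S}_j$ is stable, its
    members have rank $r-1$ in $M_j$, and
    \[
      \sum_jw_j=k,\qquad\sum_jw_j1_{\mathcal{S}_j}=m.
    \]
    Thus, if $X$ and $Y$ are adjacent and $m(X)+m(Y)=k$, then each
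    $\mathcal{S}_j$ contains exactly one of them.
  \end{enumerate}
\end{lemma}

\begin{proof}
  It suffices to check monotonicity for sets that differ by one
  element, and submodularity for pairs $Z\cup e,Z\cup f$. Lowering the
  value at $X\in\mathcal{X}$ can violate only the comparison of $X$
  with a set $X-e$, or the submodular inequality for $X$ and an
  adjacent set. By (W1), each of these has slack $1$ in each $N_i$.
  This and (W2) give the first assertion and part (1).

  For part (2), note that $\rho(e)=k$ for all $e$, by (W3). Let $B$ be
  one of the two bases in (W3). Then
  $\rho(E)=\rho(B)=\sum_{x\in B}\rho(x)$. The corresponding
  inequalities hold in each $M_j$, so they hold with equality. That
  is, $r(M_j)$ is the number of non-loops of $M_j$ in $B$. Comparing
  $Z\cup e$ with $Z\cup f$ shows that $e$ is a loop of $M_j$ if and
  only if $f$ is. So $M_j$ has no loops, its rank is $r$, and
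  $\sum_jw_j=k$.

  If $X\in\mathcal{X}$, $e\in X$, and $f\notin X$, then
  $\rho(X-e)=k(r-1)$ and $\rho(X\cup f)=kr$. Hence $X-e$ is
  independent and $X\cup f$ is spanning in each $M_j$. So the members
  of $\mathcal{S}_j$ have rank $r-1$ and, by submodularity, no two are
  adjacent. Evaluating $\rho$ at $X$ gives the formula for $m$.
\end{proof}

\begin{thm}\label{thm:encode}
  Let $k\geq2$ and $d\geq1$, and let $G$ be a simple graph with at
  most $2^{d-1}$ vertices. There is a $k$-polymatroid $\rho_{G,k}$ on
  $4d+5$ elements with
  \[
    \chi(\rho_{G,k};x)=\chi(G;k)\binom{x}{k}.
  \]
  It has a fractional decomposition if and only if the fractional
  chromatic number of $G$ is at most $k$.
\end{thm}

\begin{proof}
  Name the vertices of $G$ by distinct \emph{even} words in
  $\{0,1\}^d$, that is, words with an even number of ones. Orient the
  edges arbitrarily. Let $E$ be the disjoint union of $2d$ pairs and
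  $\mathbb{Z}_5$. For $x,y\in\{0,1\}^d$ and $t\in\mathbb{Z}_5$, let
  $\langle x,y,t\rangle$ consist of $t$, $t+1$, and one element of
  each pair, as selected by the $2d$ bits of $x$ and $y$. These sets
  have size $r=2d+2$. Two of them are adjacent exactly when one arises
  from the other by changing a single bit or by changing $t$ by
  $\pm1$.

  Each member of $\mathcal{X}$ has an \emph{owner} in $V(G)$ and is
  \emph{light} or \emph{heavy}. The members owned by $v$ are
  \begin{itemize}
  \item $\langle v,y,0\rangle$ and $\langle y,v,3\rangle$ for all
    $y\in\{0,1\}^d$, which are light if $y$ is even and heavy
    otherwise,
  \item $\langle v,v,4\rangle$, which is heavy, and
  \item for each arc $(v,u)$, the heavy set $\langle v,u,1\rangle$ and
    the light set $\langle v,u,2\rangle$.
  \end{itemize}
  Distinct even words differ in at least two bits. It follows that the
  members with a given owner induce a connected graph in which each
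  edge joins a light set to a heavy set. The only other adjacent pairs
  in $\mathcal{X}$ are the light sets $\langle v,u,2\rangle$ and
  $\langle v,u,3\rangle$ for each arc $(v,u)$; their owners are $v$
  and $u$.

  Let $m$ be $1$ on light sets and $k-1$ on heavy sets, and let each
  $N_i$ be $U_{r,E}$. Conditions (W1) and (W2) hold. For (W3), choose
  $Z$ to include three elements of $\mathbb{Z}_5$. Let $\rho_{G,k}$ be
  given by (\ref{eq:dent}).

  For a stable set $U$ of $G$, let $\mathcal{S}(U)$ consist of the
  light sets with owners in $U$ and the heavy sets with owners outside
  $U$. This family is stable, so $r_{U_{r,E}}-1_{\mathcal{S}(U)}$ is
  the rank function of a matroid $M(U)$. Distinct sets $U$ give
  distinct matroids. By Lemma \ref{lem:dent}(2), each matroid of
  positive rank in a fractional decomposition of $\rho_{G,k}$ agrees
  with $U_{r,E}$ outside $\mathcal{X}$, and its non-bases in
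  $\mathcal{X}$ form one of the families $\mathcal{S}(U)$. So it is
  some $M(U)$.

  Finally, $\sum_jw_jr_{M(U_j)}=\rho_{G,k}$ exactly when $\sum_jw_j=k$
  and the sets $U_j$ that contain any given vertex have total weight
  $1$. This is the definition of a fractional coloring of total weight
  $k$. When all weights are $1$, there are $k$ sets $U_j$, possibly
  empty, and they are the color classes of a $k$-coloring. The factor
  $\binom{x}{k}$ counts the ways to place the $k$ matroids of positive
  rank in an $x$-tuple.
\end{proof}

\begin{thm}\label{thm:np}
  There is an indecomposable $3$-polymatroid $\rho$ for which $2\rho$
  is decomposable. Given the rank table of a $3$-polymatroid, each of
  the following problems is NP-complete: whether it is decomposable;
  whether it is in $\mathcal{D}_k$, for any fixed $k\geq3$; and
  whether it has a fractional decomposition.
\end{thm}

\begin{proof}
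  Let $G$ be the graph on the $2$-subsets of $[6]$ in which disjoint
  sets are adjacent. Its chromatic number is $4$ \cite{Lovasz}, so
  $\rho_{G,3}$ is indecomposable. For $j\in[6]$, the $2$-subsets that
  contain $j$ form a stable set $U_j$, and
  $2\rho_{G,3}=\sum_jr_{M(U_j)}$.

  A decomposition uses at most $3|E|$ matroids of positive rank. By
  Carath\'eodory's theorem, a fractional decomposition needs at most
  $2^{|E|}$ matroids, and the weights can then be found by linear
  programming. So the three problems are in NP.

  We reduce from $3$-colorability, which is NP-complete \cite{GJ}.
  Given $G$, let $G'$ be the Cartesian product of $G$ and $K_3$. If
  $G$ is $3$-colorable, then so is $G'$. If $G'$ has fractional
  chromatic number at most $3$, then it has a stable set of size
  $|V(G')|/3=|V(G)|$. This set has one vertex in each copy of $K_3$,
  so it gives a $3$-coloring of $G$. Thus, for $\rho_{G',3}$, each of
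  the three problems has a positive answer exactly when $G$ is
  $3$-colorable. With $d$ as small as possible, the rank table of
  $\rho_{G',3}$ has $O(|V(G)|^4)$ entries, and it can be computed in
  polynomial time.
\end{proof}

With Corollary \ref{cor:poly}, this settles all cases. Deciding from
the rank table whether a $j$-polymatroid is in $\mathcal{D}_k$ takes
polynomial time if $\min(j,k)\leq2$, and is NP-complete otherwise.

\section{Excluded minors}\label{sec:exmin}

Mayhew, Newman, and Whittle \cite{MNW} proved that each
real-representable matroid is a minor of an excluded minor for
real-representability. We prove the counterpart for decomposability,
using the construction in Section \ref{sec:np}.

\begin{lemma}\label{lem:minors}
  Let $\rho$ be given by \emph{(\ref{eq:dent})}. Assume that, for each
  $e\in E$, the members of $\mathcal{X}$ that contain $e$ induce a
  bipartite graph, as do those that avoid $e$. Then every proper minor
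  of $\rho$ is in $\mathcal{D}_k$.
\end{lemma}

\begin{proof}
  Fix $e$ and a bipartition of the members that avoid $e$. For such a
  member $X$, put $X$ in $\mathcal{S}_i$ for the first $m(X)$ indices
  $i\in[k]$ if it is in the first part, and for the last $m(X)$
  indices otherwise. Each $\mathcal{S}_i$ is stable by (W2). Thus
  $\sum_i(r_{N_i}-1_{\mathcal{S}_i})$ is in $\mathcal{D}_k$, and it
  agrees with $\rho$ on the sets that avoid $e$. So
  $\rho_{\del e}\in\mathcal{D}_k$. Using the members that contain $e$
  gives $\rho_{/e}\in\mathcal{D}_k$.
\end{proof}

\begin{thm}\label{thm:exmin}
  Let $k\geq2$. Each $\sigma\in\mathcal{D}_k$ is a minor of a
  $k$-polymatroid that has no fractional decomposition and whose
  proper minors are all in $\mathcal{D}_k$. This polymatroid is an
  excluded minor for $\mathcal{D}$ and for each $\mathcal{D}_t$ with
  $t\geq k$.
\end{thm}

\begin{proof}
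  Let $\sigma=r_{M_1}+\cdots+r_{M_k}$ on $E_0$. After adding elements
  that are loops in some of the matroids and coloops in the rest, we
  may assume that all $M_i$ have the same rank $s\geq1$. Take disjoint
  sets $A$ and $B$ of new elements with $|A|=s+4$ and
  $|B|=|E_0|+|A|+1$. Let $E=E_0\cup A\cup B$ and $r=2s+4$. Then
  $n=|E|$ is odd and $|B|\geq r+1$. Form $N_i$ from $M_i$ by freely
  coextending by the elements of $A$ and then freely extending by
  those of $B$, so
  \[
    r_{N_i}(X)=\min\{\,|X|,\ r,\ r_{M_i}(X\cap E_0)+|A|+|X\cap B|\,\}.
  \]
  We have $N_i/A\del B=M_i$, and each $r$-set with at least $s$
  elements in $B$ is a basis of $N_i$.

  Arrange $E$ in a cycle in which elements of $B$ alternate with the
  other elements, apart from one consecutive pair from $B$. Let
  $\mathcal{X}$ consist of the intervals $X_1,\ldots,X_n$ of length
  $r$, in cyclic order. They induce a cycle of length $n$. Set
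  $m(X_j)=1$ for odd $j$ and $m(X_j)=k-1$ for even $j$. Each interval
  has at least $s+2$ elements in $B$ and at least two outside $B$. So
  (W1) holds, as does (W3) with $Z\subseteq B$. Condition (W2) is
  clear. Let $\rho$ be given by (\ref{eq:dent}). Since $m$ vanishes on
  the sets that avoid $B$, we have $(\rho_{\del B})_{/A}=\sigma$.

  Suppose that $\rho$ has a fractional decomposition. Each family in
  Lemma \ref{lem:dent}(2) contains exactly one of $X_j$ and $X_{j+1}$
  for each $j<n$. Since $n$ is odd, it contains both or neither of the
  adjacent sets $X_1$ and $X_n$. It is stable, so it contains neither.
  This contradicts $m(X_1)=1$. Finally, each element is in some but
  not all of the intervals, so Lemma \ref{lem:minors} applies.
\end{proof}

Our last result shows that the excluded minors are doubly
exponentially numerous even for $2$-polymatroids, where Theorem
\ref{thm:main} gives a characterization.

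\begin{thm}
  For $d\geq3$, at least $(2^{d-1}-2)!/(4d+5)!$ non-isomorphic
  $2$-polymatroids on $4d+5$ elements are excluded minors for
  $\mathcal{D}$ and for every $\mathcal{D}_t$ with $t\geq2$.
\end{thm}

\begin{proof}
  Let $G$ be a directed cycle through all $2^{d-1}-1$ nonzero even
  words. There are $(2^{d-1}-2)!$ choices, and they give distinct
  polymatroids $\rho_{G,2}$ on the same set. The cycle is odd, so
  $\rho_{G,2}$ is indecomposable.

  To apply Lemma \ref{lem:minors}, restrict $\mathcal{X}$ to the
  members that contain $e$, or to those that avoid $e$. If
  $e\in\mathbb{Z}_5$, then some value of $t$ no longer occurs in the
  sets $\langle x,y,t\rangle$. What remains lies in the product of a
  cube and a path, so it is bipartite. Otherwise, one bit of $x$ or of
  $y$ is fixed. Each bit takes both values on $V(G)$, and each vertex
  is both a head and a tail, so for some arc $(v,u)$ the sets
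  $\langle v,u,1\rangle$ and $\langle v,u,2\rangle$ are both lost.
  What remains lies in the family for the path $G-vu$. That family is
  bipartite, since it is $\mathcal{S}(U)\cup\mathcal{S}(U')$ for the
  two color classes $U$ and $U'$ of the path.
\end{proof}

\end{document}
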